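\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp eigenform gradient estimate]{Sharp gradient estimate for eigenforms under lower bounds on Ricci curvature and conjugate radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the gradient estimate of Wang and Zhou for linear combinations of eigenforms, in every degree, with their bound on the full curvature tensor replaced by lower bounds on the Ricci curvature and the conjugate radius. The leading constant is the optimal one and depends only on the dimension. The geometry enters through a lower order term, whose size is optimal in both the eigenvalue and the volume, also for collapsing manifolds. Neither hypothesis can be removed, and the Ricci curvature cannot be replaced by the scalar curvature.
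\end{abstract}
\maketitle

\section{Introduction}

Consider a closed connected Riemannian manifold $(M^n,g)$, $n\ge2$, and its Hodge Laplacian $\Delta=-d\delta-\delta d$ on $p$-forms. Fix an orthonormal basis of eigenforms $\phi_i$, with $\Delta\phi_i=-\lambda_i\phi_i$ and $0\le\lambda_1\le\lambda_2\le\cdots$. Wang and Zhou \cite{W-Z} proved that if $|Rm|\le K$, then every $\omega=\sum_{i\le k}b_i\phi_i$ with $\sum b_i^2\le1$ satisfies
\begin{equation}\label{WZ}
|\nabla\omega|^2+(\lambda_k+1)|\omega|^2\le c(n,V,d,K)\,(\lambda_k+1)^{\frac n2+1},
\end{equation}
where $V$ is the volume and $d$ the diameter. We assume only that, for some $\ell>0$,
\begin{equation}\label{H}
\Ric\ge-(n-1)\ell^{-2},\qquad \conj(M)\ge\ell,
\end{equation}
where $\conj(M)$ is the conjugate radius. Write $V_x(r)$ for the volume of the ball of radius $r$ about $x$, and $c_n$ for $(2\pi)^{-n}$ times the volume of the Euclidean unit ball.

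\begin{theorem}\label{main}
Assume \eqref{H}, and let $0\le p\le n$ and $\lambda\ge\ell^{-2}$. If $\omega=\sum_{\lambda_i\le\lambda}b_i\phi_i$ and $\sum b_i^2\le1$, then at every $x\in M$,
\begin{equation}\label{est}
(n+2)|\nabla\omega|^2+\lambda|\omega|^2\le c_n\,\lambda^{\frac n2+1}+C(n)\,\frac{\ell^{n-1}}{V_x(\ell)}\,\lambda^{\frac{n+1}2}.
\end{equation}
\end{theorem}

When $|Rm|\le K$, we may take $\ell=(K+1)^{-1/2}$ and $\lambda=\lambda_k+K+1$, and volume comparison gives \eqref{WZ}. The inequality \eqref{est} is one half of a pointwise Weyl law for the first jets of the eigenforms. Put $\iota_x=\min\{\inj(x),\ell\}$ and
\[
J\omega=\Big(\omega(x),\sqrt{\tfrac{n+2}{\lambda}}\,\nabla\omega(x)\Big)\in\Lambda^pT_x^*M\oplus(T_x^*M\otimes\Lambda^pT_x^*M).
\]

\begin{theorem}\label{weyl}
Assume \eqref{H}. For all $x\in M$, $\lambda\ge\ell^{-2}$ and unit vectors $\xi$ in this space,
\[
\Big|\sum_{\lambda_i\le\lambda}\langle J\phi_i,\xi\rangle^2-c_n\lambda^{\frac n2}\Big|
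\le\frac{C(n)}{(1+\iota_x\sqrt\lambda)\,V_x(\lambda^{-1/2})}
\le C'(n)\,\frac{(\ell\sqrt\lambda)^{n-1}}{V_x(\ell)}.
\]
\end{theorem}

Thus, at every point, each term on the left of \eqref{est} can by itself reach $(c_n+o(1))\lambda^{n/2+1}$. The constants $c_n$ and $n+2$ are therefore optimal. In section 4 we show that the last term of \eqref{est} is attained, up to a dimensional factor, on collapsing flat tori. We also show that for $1\le p\le n-1$ even \eqref{WZ} fails if either half of \eqref{H} is dropped. For $n\ge3$ it fails as well under a two-sided scalar curvature bound and a lower injectivity radius bound.

\begin{corollary}\label{cor}
Assume \eqref{H}. Then the following hold, with $c=c(n,V,d,\ell)$.

\noindent(1) $|\phi_k|\le c\,(\lambda_k+1)^{\frac{n-1}4}$ and $|\nabla\phi_k|\le c\,(\lambda_k+1)^{\frac{n+1}4}$.

\noindent(2) If $p=0$, then $|\nabla d\phi_k|\le c\,(\lambda_k+1)^{\frac{n+3}4}$.

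\noindent(3) For $\lambda\ge\ell^{-2}$,
\[
\Big|\#\{i:\lambda_i\le\lambda\}-\tbinom np c_nV\lambda^{\frac n2}\Big|\le C(n,d/\ell)\,(\ell\sqrt\lambda)^{n-1}.
\]
\end{corollary}

Each exponent in (1) and (2) is smaller by $\frac14$ than its counterpart in \cite{W-Z}.

Pointwise estimates for linear combinations of eigenforms go back to Li \cite{L}. Gradient bounds for single eigensections which involve no derivative of the curvature were obtained by Ballmann, Br\"uning and Carron \cite{B-B-C}, by Aubry, Colbois, Ghanaat and Ruh \cite{A-C-G-R}, and by Roos \cite{R}. They depend on a norm of the curvature of the bundle, which for $p$-forms is the full curvature tensor. Lu, Zhang and Zhu \cite{L-Z-Z} treated the canonical bundle of a K\"ahler manifold, where only the Ricci tensor appears. Under lower bounds on the Ricci curvature and the injectivity radius, eigenvalue estimates for forms were given by Bhattacharya, Maity and Tiwari \cite{B-M-T}. For a fixed smooth metric, the sharp remainder in the pointwise Weyl law is classical \cite{Av,H}, and Smith \cite{S} proved the sharp sup norm bound for scalar spectral clusters of Lipschitz metrics. What is new in Theorem \ref{weyl} is the uniformity under \eqref{H} alone, for forms of all degrees together with their covariant derivatives.

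The main difficulty is that \eqref{H} does not bound the curvature term of the Bochner--Weitzenb\"ock formula. In section 2 we construct a local frame of harmonic $p$-forms with bounded covariant derivatives. In such a frame that term disappears. The construction starts from the $W^{1,q}$ harmonic coordinates of Anderson and Cheeger \cite{A-C}; see also \cite{H-Z} for a recent extension of their theorem. Their proof is by compactness, so our constant $C(n)$ is not explicit.

Theorems \ref{main} and \ref{weyl} are proved in section 3 by comparing the resolvent with the Euclidean one. This approach is due to Avakumovi\'c \cite{Av}, and was used for singular potentials by Frank and Sabin \cite{F-S}. The examples are in section 4.

\section{Analysis of harmonic frames}

In sections 2 and 3 we assume \eqref{H}. The positive constants $C$, $c$ and those implied by $O(\cdot)$ depend only on $n$. Repeated indices are summed.

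Let $\gamma$ be a unit speed geodesic. In a parallel orthonormal frame normal to $\gamma$, let $Y$ be the matrix solution of the Jacobi equation $Y''+RY=0$ with $Y(0)=0$, $Y'(0)=I$. Put $\beta=\tr(Y'Y^{-1})-(n-1)/t$. Estimates of the following type are due to Brocks \cite{Br} and Dai and Wei \cite{D-W}.

\begin{lemma}\label{jacobi}
For $0<t\le\ell/4$,
\[
\int_0^{t}|\Ric(\gamma',\gamma')|+|\beta(t)|+\int_{t/2}^t|\beta'|\le\frac C\ell,
\qquad |(Y/t)^{\pm1}-I|\le C\sqrt{t/\ell}.
\]
\end{lemma}

\begin{proof}
Scale so that $\ell=1$. Let $A$ be a matrix solution with $A(-\frac14)=0$ and $A(0)=I$. It is invertible on $(-\frac14,\frac34)$, the matrix $U=A'A^{-1}$ is symmetric, and
\[
(\tr U)'+|U|^2+\Ric(\gamma',\gamma')=0 .
\]
Hence $(\tr U)'\le n-1-(\tr U)^2/(n-1)$. Since $\tr U$ does not blow up inside $(-\frac14,\frac34)$, this forces $|\tr U|\le C$ on $[0,\frac14]$. Integrating the equation and using the lower Ricci bound, we get
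\[
\int_0^{1/4}\big(|U|^2+|\Ric(\gamma',\gamma')|\big)\le C.
\]
Put $w(t)=\int_0^t|U|\le C\sqrt t$. Then $A^{\pm1}=I+O(w)$. Differentiation shows that $Y=AP$, where $P=\int_0^t(A^TA)^{-1}$. As $P\ge ctI$, we have $(P/t)^{\pm1}=I+O(w)$, and the estimate for $Y$ follows.

Next, $Y'Y^{-1}=U+(A^T)^{-1}P^{-1}A^{-1}$. So $B=Y'Y^{-1}-I/t$ satisfies $|B|\le|U|+Cw/t$, and $\int_0^{1/4}|B|^2\le C$ by Hardy's inequality. The bounds for $\beta=\tr B$ now follow from the Riccati equation $(t^2\beta)'=-t^2(|B|^2+\Ric(\gamma',\gamma'))$.
\end{proof}

Fix $x\in M$. To allow collapse, we pass to the tangent space as in \cite{C-G-T,D-W-Y}. Let $\tilde B(t)=\{v\in T_xM:|v|<t\}$, and give $N=\tilde B(\ell/4)$ the metric $\pi^*g$, where $\pi=\exp_x$. We denote this metric again by $g$. By the Gauss lemma, $|v|$ is the distance from $0$ to $v$.

\begin{lemma}\label{inj}
The injectivity radius of $N$ is at least $c\ell$ at each point of $\tilde B(c\ell)$.
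\end{lemma}

\begin{proof}
For $|a|<\ell/8$, the map $\exp_a$ is a local diffeomorphism on the ball of radius $\ell/8$. By the Gauss lemma, every curve from $a$ of length less than $\ell/8$ lifts through it. Take two geodesics from $a\in\tilde B(c\ell)$ of length at most $c\ell$ with the same endpoint. By Lemma \ref{jacobi}, $g$ is uniformly equivalent to the Euclidean metric of $T_xM$. So, for small $c$, the linear homotopy between the geodesics consists of curves shorter than $\ell/8$. It lifts with fixed endpoints, and the two geodesics coincide.
\end{proof}

We use the theorem of Anderson and Cheeger \cite{A-C} in its local form, for which see also \cite{H-H}. After scaling it reads as follows, where $B_\rho(a)$ is a Euclidean ball and $B_\rho=B_\rho(0)$.

\smallskip
\emph{Given $q>n$ and $\epsilon>0$, there is $R=R(n,q,\epsilon)$ with the following property. Suppose that the ball of radius $2R$ about a point $o$ has compact closure and satisfies $\Ric\ge-R^{-2}$, and that $\inj\ge R$ on the concentric ball of radius $R$. Then there are harmonic coordinates $y$, mapping a neighborhood of $o$ onto $B_{10}$, such that}
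\begin{equation}\label{AC}
y(o)=0,\qquad g_{ij}(0)=\delta_{ij},\qquad\sup|g_{ij}-\delta_{ij}|+\|\partial g\|_{L^q}\le\epsilon .
\end{equation}

Take $q=4n$ and a small $\epsilon=\epsilon(n)$, and then a large $\ell_0=\ell_0(n)$. \emph{Unless stated otherwise, we scale so that $\ell=\ell_0$.} Then $N$ has a chart \eqref{AC} about $0$, and its injectivity radius is at least $100$ throughout the chart. We identify the domain of the chart with $B_{10}$. By Morrey's inequality, $g_{ij}$ is bounded in $C^{3/4}$.

For a given center $a$, write $(w)_\rho$ for the mean of $w$ over $B_\rho(a)$, and put
\[
\osc(w,\rho)=\big(|w-(w)_\rho|\big)_\rho,\qquad \Delta_a=g^{ij}(a)\partial_i\partial_j .
\]
In particular $\Delta_0$ is the Euclidean Laplacian. In the equations below, $\partial^kF$ stands for a linear combination, with bounded constant coefficients, of $k$-th derivatives of the components of $F$. The next lemma is a linear instance of the excess decay method of \cite{D-M}.

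\begin{lemma}\label{pot}
Let $u,F,H$ be smooth on $\overline{B_1(a)}$ and satisfy $\Delta_a^2u=\partial^2F+\partial^3H$. Then
\[
|\partial u(a)|+\sum_{j\ge0}\osc(\partial u,2^{-j})\le C\int_{B_1(a)}\Big(|\partial u|+\frac{|F|}{|y-a|^{n-1}}\Big)+C\sum_{j\ge0}(|H|^2)_{2^{-j}}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\rho\le1$, and let $\mathbf 1$ be the indicator function of $B_\rho(a)$. The third derivatives of the fundamental solution of $\Delta_a^2$ are $O(|y|^{1-n})$. So convolution gives a solution of $\Delta_a^2w_1=\partial^3(F\mathbf 1)$ with $(|w_1|)_\rho\le C\rho(|F|)_\rho$. The Fourier transform gives a solution of $\Delta_a^2w_2=\partial^4(H\mathbf 1)$ with $(|w_2|^2)_\rho\le C(|H|^2)_\rho$.

The function $w_3=\partial u-w_1-w_2$ satisfies $\Delta_a^2w_3=0$ on $B_\rho(a)$. By interior estimates, $\osc(w_3,\tau\rho)\le C\tau\osc(w_3,\rho)$ for $\tau\le\frac12$. Fixing a small dyadic $\tau$, we obtain
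\[
\osc(\partial u,\tau\rho)\le\tfrac12\osc(\partial u,\rho)+C\rho(|F|)_\rho+C(|H|^2)^{1/2}_\rho .
\]
Sum over $\rho=2^{-j}$. The sum of the oscillations is finite because $u$ is smooth, so the first term on the right can be absorbed. Finally, $|\partial u(a)-(\partial u)_1|\le2^n\sum_j\osc(\partial u,2^{-j})$.
\end{proof}

\begin{lemma}\label{kato}
For $a\in B_2$,
\[
I(a):=\int_{B_1(a)}\frac{|\Ric|}{|y-a|^{n-1}}\le C,\qquad |\partial g(a)|+\sum_{j\ge0}\osc(\partial g,2^{-j})\le C .
\]
\end{lemma}

\begin{proof}
Let first $a\in B_3$. In harmonic coordinates, $g^{kl}\partial_k\partial_lg_{ij}=-2\Ric_{ij}+O(|\partial g|^2)$. Freezing the coefficients gives
\begin{equation}\label{eqg}
\Delta_ag=F_0+\partial H_0,\quad |F_0|\le C(|\Ric|+|\partial g|^2),\quad |H_0|\le C|y-a|^{3/4}|\partial g| .
\end{equation}
By \eqref{AC} and H\"older's inequality, $\int_{B_1(a)}|\partial g|^2|y-a|^{1-n}\le C$ and $(|H_0|^2)_\rho^{1/2}\le C\rho^{1/2}$. Apply $\Delta_a$ to \eqref{eqg} and use Lemma \ref{pot}. This gives
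\begin{equation}\label{gI}
|\partial g(a)|+\sum_{j\ge0}\osc(\partial g,2^{-j})\le C(1+I(a)).
\end{equation}

Let $r_a$ be the distance from $a$. For $\rho\le1$ we have
\begin{equation}\label{morrey}
\int_{B_1(a)}\frac{|\Ric(\nabla r_a,\nabla r_a)|}{r_a^{n-1}}\le C,\qquad\int_{B_\rho(a)}|\Ric|\le C\rho^{n-1}.
\end{equation}
The first bound is Lemma \ref{jacobi} in polar coordinates. For the second, the invariance of the Liouville measure on the unit tangent bundle gives
\[
\rho\int_{SB_\rho(a)}|\Ric(v,v)|\,dv\le\int_{SB_{3\rho}(a)}\int_0^\rho|\Ric(\gamma_v',\gamma_v')|\,dt\,dv\le C\rho^n .
\]

The first bound in \eqref{morrey} controls only one component of $\Ric$. We recover the others from the Bianchi identity. We claim that, for $\rho\le\frac12$,
\begin{equation}\label{claim}
|\partial g|\le\epsilon/\rho\ \text{ on }B_{2\rho}(a)\quad\Longrightarrow\quad I(a)\le C\log(1/\rho).
\end{equation}
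Under this assumption, the geodesic equation shows that on $B_\rho(a)$ we have $dr_a=d|y-a|+O(\epsilon)$ and $r_a=(1+O(\epsilon))|y-a|$. So the vector field $X=|y-a|^{1-n}(y-a)^j\partial_j$ satisfies there
\[
|y-a|^{n-1}\nabla X=g-(n-1)\,dr_a\otimes dr_a+O(\epsilon).
\]
If $S$ is the scalar curvature, it follows that
\[
|y-a|^{n-1}\big\langle\Ric-\tfrac S2g,\nabla X\big\rangle=\tfrac S2-(n-1)\Ric(\nabla r_a,\nabla r_a)+O(\epsilon|\Ric|).
\]
The implied constant does not depend on $\ell_0$. The lower Ricci bound gives $S\ge|\Ric|-C$. For small $\epsilon$, the right side is therefore at least
\[
\tfrac14|\Ric|-(n-1)|\Ric(\nabla r_a,\nabla r_a)|-C .
\]
Take a cutoff $\chi$ supported in $B_{2\rho}(a)$, equal to $1$ on $B_\rho(a)$, with $|\partial\chi|\le C/\rho$. Since $\Ric-\frac S2g$ is divergence free, $\int\langle\Ric-\frac S2g,\nabla(\chi X)\rangle\,dV=0$. There is no contribution from the point $a$, as $|X|\le C|y-a|^{2-n}$. The annulus contributes $O(1)$ by \eqref{morrey}. Hence $\int_{B_\rho(a)}|\Ric||y-a|^{1-n}\le C$. Each remaining dyadic annulus adds at most $C$ to $I(a)$, again by \eqref{morrey}. This proves \eqref{claim}.

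Now let $a$ maximize $(3-|a|)|\partial g(a)|$ on $B_3$, and put $m=|\partial g(a)|$. If the maximum is at least $1$, then $|\partial g|\le2m$ on $B_{\epsilon/m}(a)$, and \eqref{claim} applies with $\rho=\epsilon/(2m)$. By \eqref{gI}, $m\le C+C\log(2m/\epsilon)$, so $m\le C$. In either case $|\partial g|\le C$ on $B_{5/2}$. Thus \eqref{claim} applies with $\rho=c$ at every $a\in B_2$, and \eqref{gI} finishes the proof.
\end{proof}

We come to the main lemma of this section. The point of its proof is that, once the coefficients are frozen, a second Laplacian turns the uncontrolled term $\partial^2g$ of the Hodge Laplacian into derivatives of the Ricci tensor.

\begin{lemma}\label{frame}
On $B_2$ there are smooth $p$-forms $s_\alpha$, $1\le\alpha\le\binom np$, orthonormal at $0$, such that
\[
\Delta s_\alpha=0,\qquad\langle s_\alpha,s_{\alpha'}\rangle=\delta_{\alpha\alpha'}+O(\epsilon),\qquad|\nabla s_\alpha|\le C .
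\]
Moreover, with center $0$, the coordinate components of $\nabla s_\alpha$ satisfy
\begin{equation}\label{dini}
\sum_{j\ge0}\osc(\nabla s_\alpha,2^{-j})\le C .
\end{equation}
\end{lemma}

\begin{proof}
In the coordinate expression of $\Delta s$, the second derivatives of $g$ occur linearly and multiply $s$. We can therefore write
\begin{equation}\label{div}
\Delta s=\partial_k\big(g^{kl}\partial_ls+P^{klij}(g)\,s\,\partial_lg_{ij}\big)+Qs .
\end{equation}
Here the matrices $P^{klij}$ are universal smooth functions of $g$, and $Q$ is linear with $|Qs|\le C(|\partial g||\partial s|+|\partial g|^2|s|)$. On $B_5$ we have $W^{1,q}\subset C^{3/4}$ and $L^{q/2}\subset W^{-1,q}$. So $\Delta-\Delta_0:W^{1,q}\to W^{-1,q}$ has norm $O(\epsilon)$. Also $\Delta_0:W_0^{1,q}\to W^{-1,q}$ is an isomorphism. A Neumann series then gives solutions of $\Delta s=0$ within $O(\epsilon)$ of the coordinate $p$-forms in $W^{1,q}(B_5)$. They are smooth in the interior, and a constant linear change makes them orthonormal at $0$.

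Let $s$ be one of them and $a\in B_2$. Freezing $g^{kl}$ and $P^{klij}(g)s$ at $a$ in \eqref{div}, we obtain
\[
\Delta_as=\partial^2g+F_1+\partial H_1,\qquad\|F_1\|_{L^{2n}}\le C,\quad|H_1|\le C|y-a|^{3/4}(|\partial s|+|\partial g|),
\]
where the term $\partial^2g$ now has constant coefficients. Apply $\Delta_a$ and insert \eqref{eqg}:
\[
\Delta_a^2s=\partial^2F_0+\partial^2F_1+\partial^3H_0+\partial^3H_1 .
\]
By Lemmas \ref{pot} and \ref{kato}, $|\partial s(a)|+\sum_j\osc(\partial s,2^{-j})\le C$. Finally, $\nabla s-\partial s$ is linear in $\partial g$, with coefficients which are now known to be uniformly Lipschitz. So the same bound holds for $\nabla s$.
\end{proof}

It remains to measure the collapse. Let $\mathcal F=\pi^{-1}(x)\cap N$ and $\nu(t)=\#\{a\in\mathcal F:|a|\le t\}$. Let $t\le1$. Lifting minimal geodesics to and from $x$, we see that a point of $M$ has at most $\nu(2t)$ preimages in $\tilde B(t)$, and that a point at distance less than $t$ from $x$ has at least $\nu(t)$ preimages in $\tilde B(2t)$. Hence
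\begin{equation}\label{count}
\nu(t)V_x(t)\le Ct^n,\qquad\nu(2t)V_x(t)\ge ct^n .
\end{equation}
The next lemma adapts an argument of Cheeger, Gromov and Taylor \cite{C-G-T}, who assumed bounded sectional curvature.

\begin{lemma}\label{vol}
If $\iota_x\le\rho\le\ell$, then $V_x(\ell)\le C(\ell/\rho)^{n-1}V_x(\rho)$.
\end{lemma}

\begin{proof}
By Lemma \ref{kato}, there is a small $\epsilon_1=\epsilon_1(n)$ such that $|y|^2$ has positive definite Hessian on $\tilde B(10\epsilon_1)$. By volume comparison we may assume $\rho\le\epsilon_1/10$. Then $\inj(x)\le\rho<\conj(M)$, so there is a geodesic loop at $x$ of length at most $2\rho$. Let $\Sigma$ be the set of points joined to $0$ by a chain in $\mathcal F$ with steps of length at most $2\rho$. It contains a point other than $0$.

For $a\in\mathcal F\cap\tilde B(1)$, the map $\gamma_a=\exp_a\circ(d\pi_a)^{-1}:\tilde B(2)\to N$ is injective, sends $0$ to $a$, and satisfies $\pi\gamma_a=\pi$. In particular it preserves $g$. By uniqueness of lifts, it has no fixed point if $a\ne0$.

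Suppose that $\Sigma\subset\tilde B(\epsilon_1)$. Then $\Sigma$ is finite. For $a,b\in\Sigma$ we have $\gamma_b(a)\in\Sigma$, and $\gamma_b\gamma_a=\gamma_{\gamma_b(a)}$ on $\tilde B(1)$. Consider $u=\max_{b\in\Sigma}|y\circ\gamma_b|^2$ on $\tilde B(1)$. Since $u(0)<4\epsilon_1^2$ and $u(v)\ge|v|^2/4$, its minimum is attained, and only in $\tilde B(4\epsilon_1)$. The minimum point is unique, because $u$ is strictly convex along the minimal geodesic between any two points of this ball. But $u\circ\gamma_a\le u$ there for all $a\in\Sigma$. So every such $\gamma_a$ fixes the minimum point, a contradiction.

Thus some chain leaves $\tilde B(\epsilon_1)$. It contains at least $c/\rho$ points $a_j\in\tilde B(\epsilon_1)$ whose norms differ pairwise by more than $4\rho$. The sets $\gamma_{a_j}(\{b\in\mathcal F:|b|\le2\rho\})$ are disjoint, so $\nu(1)\ge c\,\nu(2\rho)/\rho$. By volume comparison and \eqref{count},
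\[
V_x(\ell_0)\le CV_x(1)\le\frac C{\nu(1)}\le\frac{C\rho}{\nu(2\rho)}\le C\rho^{1-n}V_x(\rho).\qedhere
\]
\end{proof}

\section{Sharp gradient estimate for eigenforms}

We keep the normalization $\ell=\ell_0$. Put $\mu=\sqrt\lambda$, and assume for now that $\mu\ge100$. Let $\mathcal E$ be the set of forms $\sum_{\lambda_i\le\lambda}b_i\phi_i$ with $\sum b_i^2\le1$. If $\pi^*\omega=f^\alpha s_\alpha$, we call $f=(f^\alpha)$ the coefficient vector of $\omega$. Since the coordinates and the frame are harmonic,
\begin{equation}\label{system}
\Delta(f^\alpha s_\alpha)=(g^{ij}\partial_i\partial_jf^\alpha)s_\alpha+2g^{ij}\partial_if^\alpha\,\nabla_js_\alpha .
\end{equation}
This system has scalar Lipschitz leading coefficients and bounded first order coefficients. So the usual interior $W^{2,q}$ estimates hold with dimensional constants. From now on, all means are centered at $0$.

\begin{lemma}\label{rough}
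The coefficient vector of any $\omega\in\mathcal E$ satisfies
\[
\sup_{B_{2/\mu}}\big(|f|+\mu^{-1}|\partial f|\big)+\mu^{-2}(|\partial^2f|^q)_{1/\mu}^{1/q}\le C\,V_x(1/\mu)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The forms $U(t)=\sum b_i\cosh(t\sqrt{\lambda_i})\phi_i$ satisfy $(\partial_t^2+\Delta)U=0$, and $\|U(t)\|_{L^2(M)}\le C$ for $|t|\le4/\mu$. The multiplicity of $\pi$ on $B_{4/\mu}$ is at most $\nu(10/\mu)$. By \eqref{count}, the mean of $|\pi^*U|^2$ over $B_{4/\mu}\times(-4/\mu,4/\mu)$ is at most $C/V_x(1/\mu)$. Interior estimates in $n+1$ variables, at scale $1/\mu$, bound the supremum. The same bound applies to $\mu^{-2}\Delta\omega\in\mathcal E$. The interior estimate for \eqref{system} then bounds $\partial^2f$.
\end{proof}

This already gives \eqref{WZ} under \eqref{H}. For the sharp result, \emph{we assume in the next three lemmas that $\inj(x)\ge\ell_0$.} Then $N$ is a ball in $M$, and the right side in Lemma \ref{rough} is $O(\mu^{n/2})$. Let $r$ be the distance from $x$. The geodesic equation gives $|\partial_r^2y^j|\le C$ for $r\le1$. Since $\partial_r(y^j/r)=r^{-2}\int_0^rt\,\partial_r^2y^j\,dt$, we have
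\begin{equation}\label{radial}
r=|y|+O(|y|^2),\qquad|\partial_r(y^j/r)|+r\,|\partial_r^2(y^j/r)|\le C .
\end{equation}

Write $\xi=(\xi_\alpha s_\alpha,\ \xi_{j\alpha}\,dy^j\otimes s_\alpha)$ at $x$, and set
\[
\kappa=\sqrt{n+2}/\mu,\qquad\sigma_0=\xi_\alpha s_\alpha,\qquad\sigma_1=\xi_{j\alpha}y^js_\alpha .
\]
For a smooth radial function $u=u(\rho)$ on $\mathbb R^n$, put $u_0=u$ and $u_1=-\kappa u'/\rho$. Define a vector-valued function on $\mathbb R^n$ and a corresponding form near $x$ by
\[
T_0u=(\xi_\alpha u-\kappa\,\xi_{j\alpha}\partial_ju)_\alpha,\qquad Tu=u_0(r)\sigma_0+u_1(r)\sigma_1 .
\]
Fix a radial $\psi_*\in C_c^\infty(B_1)$ with $\psi_*\ge0$ and $\int\psi_*=1$. Let $\psi(y)=\mu^n\psi_*(\mu y)$, $\eta=T\psi$ and $\eta_0=T_0\psi$. Both $\eta$ and $\eta_0$ are $O(\mu^n)$ and supported in $B_{2/\mu}$. By \eqref{radial}, the coefficient vector of $\eta$ is $\eta_0+O(\mu^{n-1})$. On this ball we also have
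\begin{equation}\label{near}
\langle s_\alpha,s_{\alpha'}\rangle\,dV=(\delta_{\alpha\alpha'}+O(1/\mu))\,dy .
\end{equation}
We write $(\cdot,\cdot)$ for the $L^2$ product. All inner products are extended complex bilinearly. The first step replaces the jet at $x$ by integration against $\eta$, through a version of Pizzetti's mean value expansion.

\begin{lemma}\label{mean}
There is a holomorphic function $\Psi$ on $\{|w|<\frac32\lambda\}$, real on the real axis, with $|\Psi-1|\le\frac35$ and $\hat\psi(\zeta)=\Psi(|\zeta|^2)$ for $|\zeta|\le\mu$, such that
\[
(\omega,\eta)=\langle J\,\Psi(-\Delta)\omega,\xi\rangle+O(\mu^{\frac n2-1})\qquad\text{for all }\omega\in\mathcal E.
\]
\end{lemma}

\begin{proof}
Define radial functions $\varphi_m$, vanishing for $\rho\ge1/\mu$, by $\varphi_0=\psi$ and
\[
\varphi_{m+1}'(\rho)=\frac1{|S^{n-1}|\rho^{n-1}}\int_{|y|>\rho}\varphi_m .
\]
With $a_m=\int\varphi_m$ and $\delta_0$ the Dirac mass,
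\begin{equation}\label{piz}
\varphi_m=a_m\delta_0-\Delta_0\varphi_{m+1}.
\end{equation}
Integration in $\rho$ gives $\|\varphi_{m+1}\|_{L^1}\le\|\varphi_m\|_{L^1}/(2n\lambda)$. Hence, for $k=0,1$,
\[
|a_m|\le\|\varphi_m\|_{L^1}\le(4\lambda)^{-m},\qquad|\partial^k\varphi_{m+1}|\le C(4\lambda)^{-m}\mu^{k-1}|y|^{1-n}.
\]
Put $\Psi(w)=\sum a_mw^m$. As $a_0=1$, the bound on $\Psi$ follows. The formula for $\hat\psi(\zeta)=\int e^{-iy\cdot\zeta}\psi\,dy$ follows by iterating the Fourier transform of \eqref{piz}.

Let $f_m$ be the coefficient vector of $(-\Delta)^m\omega\in\lambda^m\mathcal E$. Since $g^{ij}-\delta^{ij}=O(|y|)$, Lemma \ref{rough} and \eqref{system} give
\[
-\Delta_0f_m=f_{m+1}+e_m,\qquad(|e_m|^q)_{1/\mu}^{1/q}\le C\lambda^m\mu^{\frac n2+1}.
\]
Let $D$ be a partial derivative of order $k\le1$. By \eqref{piz},
\[
\int\varphi_mDf_m=a_mDf_m(0)+\int\varphi_{m+1}Df_{m+1}+(-1)^k\int e_m\,D\varphi_{m+1}.
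\]
As $q>n$, H\"older's inequality bounds the last term by $C4^{-m}\mu^{n/2-1+k}$. The left side tends to $0$ as $m\to\infty$. Summing over $m$,
\[
\int\psi\,Df_0=\sum_m a_mDf_m(0)+O(\mu^{\frac n2-1+k}).
\]
Here $\sum a_mf_m$ is the coefficient vector of $\Psi(-\Delta)\omega$. Since $|\nabla s_\alpha|\le C$, we conclude that $\int f_0\cdot\eta_0\,dy=\langle J\Psi(-\Delta)\omega,\xi\rangle+O(\mu^{n/2-1})$. By \eqref{near} and the comparison of $\eta$ with $\eta_0$, this integral equals $(\omega,\eta)+O(\mu^{n/2-1})$.
\end{proof}

Next we compare
\[
G(w)=((-\Delta-w)^{-1}\eta,\eta)\quad\text{with}\quad G_0(w)=((-\Delta_0-w)^{-1}\eta_0,\eta_0).
\]
Let $w_0=\lambda+i\mu$, and let $\Gamma$ be the arc of the circle $|w|=|w_0|$ running counterclockwise from $w_0$ to $\bar w_0$.

\begin{lemma}\label{res}
We have $|G(w_0)|+|G_0(w_0)|\le C\mu^{n-2}$ and $\int_\Gamma|G-G_0|\,|dw|\le C\mu^{n-1}$.
\end{lemma}

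\begin{proof}
Write $w=z^2$ with $t=\operatorname{Im}z>0$. Along $\Gamma$, the point $z$ moves on a circle of radius between $\mu$ and $2\mu$, and $t\ge\frac13$. Consequently, for $\rho>0$,
\begin{equation}\label{arc}
|dw|\le C\mu|dz|,\qquad\int_\Gamma(\mu^{-1}+t^{-2})|dz|\le C,\qquad\int_\Gamma e^{-t\rho}|dz|\le C/\rho .
\end{equation}

Let $u=(-\Delta_0-z^2)^{-1}\psi$. It is smooth and radial. By scaling, its derivatives of order $k\le3$ are $O(\mu^{n-2+k})$ on $B_{3/\mu}$. For $\rho\ge1/\mu$ it is a bounded multiple of the fundamental solution $\frac i4(\frac z{2\pi\rho})^{n/2-1}H^{(1)}_{n/2-1}(z\rho)$. The asymptotic expansion of the Hankel function is uniform in the closed upper half plane. So, for $m=0,1$ and $\rho\ge1/\mu$, both $\rho^mu_m$ and $\mu^{-1}\rho^mu_m'$ have the form
\begin{equation}\label{hankel}
\mu^{n-2}(\mu\rho)^{-\frac{n-1}2}e^{iz\rho}a(\rho),\qquad|a|+\rho|a'|\le C .
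\end{equation}
With $W(\rho)=(1+\mu\rho)^{-(n-1)/2}e^{-t\rho}$, we have for all $\rho$
\[
\rho^m|u_m|+\mu^{-1}\rho^m|u_m'|+\mu^{-1}|u_1|\le C\mu^{n-2}W .
\]

Choose a cutoff $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define smooth forms on $M$ by
\[
v=\chi(r)\,Tu,\qquad E=(\Delta+z^2)v+\eta .
\]
We have $u_m''+\frac{n-1+2m}\rho u_m'+z^2u_m=-\psi_m$, where $\psi_0=\psi$ and $\psi_1=-\kappa\psi'/\rho$. Also $\Delta r=\frac{n-1}r+\beta$ and $\Delta\sigma_0=0$. Put $\tau_m=r^{-m}\sigma_m$. Then, for $r\le\frac14$,
\begin{equation}\label{error}
E=\sum_{m=0}^1r^mu_m'(r)\big(\beta\tau_m+2\nabla_{\partial_r}\tau_m\big)+u_1(r)\Delta\sigma_1 .
\end{equation}
The quantities $\beta$, $\tau_m$, $\nabla_{\partial_r}\tau_m$ and $\Delta\sigma_1$ are bounded, by Lemmas \ref{jacobi} and \ref{frame}, \eqref{radial} and \eqref{system}. Including the terms from the cutoff, we get
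\begin{equation}\label{size}
|v|\le C\mu^{n-2}W(r),\qquad|E|\le C\mu^{n-1}W(r),\qquad\int_{r\le1}W(r)^2\le\frac{C\mu^{1-n}}t .
\end{equation}

The resolvent $\mathcal R=(-\Delta-z^2)^{-1}$ is symmetric for the bilinear product, and $\mathcal R\eta=v+\mathcal RE$. Using this twice,
\[
G=(v,\eta)+(E,v)+(\mathcal RE,E).
\]
For real $s$ we have $|s^2-z^2|\ge t|z|$. So $\|\mathcal R\|\le1/(\mu t)$, and $|(\mathcal RE,E)|\le C\mu^{n-2}t^{-2}$ by \eqref{size}. On $B_{2/\mu}$ the coefficient vector of $v$ is $T_0u+O(\mu^{n-3})$, while $G_0=(T_0u,\eta_0)=O(\mu^{n-2})$. With \eqref{near}, this gives $(v,\eta)=G_0+O(\mu^{n-3})$. Thus
\[
|G-G_0|\le|(E,v)|+C\mu^{n-2}(\mu^{-1}+t^{-2}).
\]
By \eqref{size}, $|(E,v)|\le C\mu^{n-2}/t$, which proves the first assertion. For the second, this bound would lose a logarithm, and we must use the oscillation of $\langle E,v\rangle$.

Any part of the region $r\le2/\mu$ contributes $O(\mu^{n-3})$ to $(E,v)$, and the region $r\ge\frac14$ contributes $O(\mu^{n-2}e^{-t/2})$. Both are acceptable by \eqref{arc}. What remains is the union of the annuli $A_\rho=\{\rho\le r\le2\rho\}$, with $\rho$ dyadic and $1/\mu\le\rho\le\frac18$. Put $o_\rho=\sum_\alpha\osc(\nabla s_\alpha,4\rho)$. We claim that
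\begin{equation}\label{annulus}
\Big|\int_{A_\rho}\langle E,v\rangle\,dV\Big|\le C\mu^{n-2}e^{-2t\rho}\big(\mu^{-1}+\rho\,o_\rho\big).
\end{equation}
The last term of \eqref{error} obeys this bound, since $|u_1|\le C\mu^{n-2}W/r$. For the others, write $dV=r^{n-1}\Theta\,dr\,d\theta$, so that $\partial_r\log\Theta=\beta$. By \eqref{hankel}, they give four integrals of the form
\[
\mu^{n-2}\int_{S^{n-1}}\int_\rho^{2\rho}e^{2izr}a(r)\,\big\langle\beta\tau_m+2\nabla_{\partial_r}\tau_m,\tau_{m'}\big\rangle\,\Theta\,dr\,d\theta,\qquad|a|+r|a'|\le C .
\]
Expand $\nabla_{\partial_r}\tau_m$ by the product rule, and replace the coordinate components of each $\nabla s_\alpha$ by their means over $B_{4\rho}$. This changes the integral by at most $C\mu^{n-2}e^{-2t\rho}\rho\,o_\rho$. The factor multiplying $e^{2izr}$ is now a polynomial, with bounded coefficients, in
\[
a,\quad\beta,\quad\Theta,\quad y^j/r,\quad\partial_r(y^j/r),\quad\partial_ry^j,\quad g^{ij}
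\]
and the components of the $s_\alpha$. Along each radial geodesic, all these functions are bounded by $C$ and have total variation at most $C$ on $[\rho,2\rho]$. This follows from Lemmas \ref{jacobi}, \ref{kato} and \ref{frame} and from \eqref{radial}. One integration by parts in $r$ bounds the new integral by $C\mu^{n-3}e^{-2t\rho}$, and \eqref{annulus} is proved.

By \eqref{arc} and \eqref{dini}, the annuli contribute at most
\[
C\mu^{n-1}\sum_\rho\Big(\frac1{\mu\rho}+o_\rho\Big)\le C\mu^{n-1}
\]
to $\int_\Gamma|(E,v)|\,|dw|$.
\end{proof}

The last step is a weighted form of Pleijel's contour argument \cite{P}.

\begin{lemma}\label{local}
$\sum_{\lambda_i\le\lambda}\langle J\phi_i,\xi\rangle^2=c_n\mu^n+O(\mu^{n-1})$.
\end{lemma}

\begin{proof}
Let $h=\Psi^{-2}$. Then $|h|+\lambda|h'|\le C$ for $|w|\le|w_0|$. For $s\ge0$ put
\[
Z(s)=h(s)\mathbf 1_{s\le\lambda}-\frac1{2\pi i}\int_\Gamma\frac{h(w)\,dw}{w-s}.
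\]
For $s\ne\lambda$, Cauchy's formula gives
\[
Z(s)=\frac1{2\pi}\int_{-\mu}^\mu\frac{h(\lambda+i\tau)\,d\tau}{\lambda+i\tau-s}.
\]
Writing $h(\lambda+i\tau)=h(\lambda)+O(|\tau|/\lambda)$, we see that $|Z|\le C$. By left continuity this also holds at $s=\lambda$. When $|s-\lambda|\ge\mu$, we replace the denominator by $w_0-s$. It follows that, for all $s\ge0$,
\[
Z(s)=\frac A{w_0-s}+O\Big(\frac{\mu^2}{|w_0-s|^2}\Big),
\]
where $A=O(\mu)$ does not depend on $s$.

Let $\mathfrak m=\sum(\eta,\phi_i)^2\delta_{\lambda_i}$, so that $G(w)=\int(s-w)^{-1}d\mathfrak m(s)$. Since $\operatorname{Im}G(w_0)=\mu\int|w_0-s|^{-2}d\mathfrak m$, integration of $Z$ gives
\[
\int_{[0,\lambda]}h\,d\mathfrak m=-\frac1{2\pi i}\int_\Gamma hG\,dw+O(\mu|G(w_0)|).
\]
The same formula holds for $G_0$ and the Euclidean spectral measure of $\eta_0$. Subtract the two and use Lemmas \ref{res} and \ref{mean}:
\[
\sum_{\lambda_i\le\lambda}\frac{(\eta,\phi_i)^2}{\Psi(\lambda_i)^2}
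=\frac1{(2\pi)^n}\int_{|\zeta|\le\mu}\sum_\alpha\big(\xi_\alpha^2+\kappa^2(\xi_{j\alpha}\zeta_j)^2\big)\,d\zeta+O(\mu^{n-1}).
\]
The mean of $\zeta_j\zeta_k$ over this ball is $\kappa^{-2}\delta_{jk}$, so the main term is $c_n\mu^n$. Finally, by Lemma \ref{mean} and duality, the sequences $(\eta,\phi_i)/\Psi(\lambda_i)$ and $\langle J\phi_i,\xi\rangle$, $\lambda_i\le\lambda$, differ by $O(\mu^{n/2-1})$ in the Euclidean norm. Their squared norms therefore differ by $O(\mu^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
We drop all the normalizations, and assume only \eqref{H} and $\mu\ell\ge1$. Volume comparison gives $\mu^n\le C/V_x(1/\mu)$.

Suppose that $\mu\iota_x\ge100\ell_0$. Condition \eqref{H} also holds with $\iota_x$ in place of $\ell$. Scale so that $\iota_x=\ell_0$, apply Lemma \ref{local}, and scale back. The remainder is at most $C\mu^n/(\mu\iota_x)$, which gives the first inequality.

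Suppose that $\mu\iota_x<100\ell_0$. The sum in the theorem equals $\sup_{\mathcal E}\langle J\omega,\xi\rangle^2$. Scale so that $\ell=\ell_0$, and apply Lemma \ref{rough} with $\max\{\mu,100\}\le C\mu$ in place of $\mu$. By Lemma \ref{frame} and volume comparison, the sum is at most $C/V_x(1/\mu)$. So is $c_n\mu^n$, and the first inequality follows again.

For the second inequality, if $\mu\iota_x\le1$, use Lemma \ref{vol} with $\rho=1/\mu$. If $\mu\iota_x>1$, then $V_x(1/\mu)\ge c\mu^{-n}$ by Lemma \ref{jacobi}, while Lemma \ref{vol} with $\rho=\iota_x$ gives $V_x(\ell)\le C\ell^{n-1}\iota_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The left side of \eqref{est} is $\lambda|J\omega|^2$. If $J\omega\neq0$, take $\xi=J\omega/|J\omega|$. By the Cauchy--Schwarz inequality, $|J\omega|^2\le\sum_{\lambda_i\le\lambda}\langle J\phi_i,\xi\rangle^2$, and Theorem \ref{weyl} applies.
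\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sum Theorem \ref{weyl} over an orthonormal basis of each summand of the jet space. With $\varrho=(\mu\ell)^{n-1}/V_x(\ell)$, we get for $\mu\ge1/\ell$
\[
\sum_{\lambda_i\le\mu^2}|\phi_i|^2=\tbinom npc_n\mu^n+O(\varrho),\qquad
\sum_{\lambda_i\le\mu^2}|\nabla\phi_i|^2=\tbinom np\frac{n\,c_n}{n+2}\mu^{n+2}+O(\mu^2\varrho).
\]
Also $V\le C(n,d/\ell)V_x(\ell)$. Integrating the first formula proves (3). The main terms are continuous in $\mu$, so the jumps at $\mu=\sqrt{\lambda_k}>1/\ell$ are bounded by the error terms. For the smaller eigenvalues, use the formulas at $\mu=1/\ell$. This proves (1). For (2), apply (1) to the unit eigenform $\lambda_k^{-1/2}d\phi_k$ when $\lambda_k>0$.
\end{proof}

\section{Examples}

\subsection*{The lower order term}
The flat torus $(\mathbb R/2\pi\mathbb Z)^{n-1}\times\mathbb R/\varepsilon\mathbb Z$ satisfies \eqref{H} with $\ell=1$, and $V_x(1)$ is comparable to $\varepsilon$. Multiply a parallel $p$-form by trigonometric polynomials in the first $n-1$ variables. For every $\lambda\ge1$, this gives an $\omega\in\mathcal E$ with $|\omega(x)|^2\ge c\lambda^{(n-1)/2}/\varepsilon$. When $\varepsilon\sqrt\lambda$ is small, the last term of \eqref{est} dominates, and it is attained up to a dimensional factor.

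\subsection*{Both hypotheses are needed}
On a square torus take $g=e^{2\varphi}|dy|^2$ with $\varphi=\frac a2\chi\log(|y|^2+\varepsilon^2)$. Here $a=\pm\frac14$, and $\chi$ is a fixed cutoff equal to $1$ near $0$. As $\varepsilon\to0$, the diameter stays bounded, and the volumes of balls of any fixed radius stay bounded below. The form $dy^1$ is harmonic, with $L^2$ norm independent of $\varepsilon$. However, at $|y|=\varepsilon$,
\[
|\nabla dy^1|\ge\big|\nabla|dy^1|\big|=e^{-2\varphi}|\partial\varphi|\ge c\,\varepsilon^{-1-2a}\to\infty .
\]
The curvature $-e^{-2\varphi}\Delta_0\varphi$ has the sign of $-a$ near $0$ and is uniformly bounded elsewhere. For $a=-\frac14$ it is bounded below. For $a=\frac14$ it is bounded above, so the conjugate radius is bounded below. Products with flat tori, and wedge products with parallel forms, cover all $n\ge2$ and $1\le p\le n-1$.

\subsection*{Scalar curvature does not suffice}

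\begin{theorem}
Let $n\ge3$ and $1\le p\le n-1$. There is a sequence of metrics on $T^n$, converging uniformly to a flat metric, with scalar curvature $|S|\le1$ and $\inj\ge c>0$, which carry harmonic $p$-forms $\omega_k$ with $\|\omega_k\|_{L^2}=1$ and $\sup|\nabla\omega_k|\to\infty$.
\end{theorem}

\begin{proof}
By the Hodge star and products with flat tori, it is enough to treat $n=3$, $p=1$. On $\mathbb R^3/(10\mathbb Z)^3$ consider $g=\sum e^{2a_i}dy_i^2$ with $a_1=a_2+a_3$. Then $dy_1$ is harmonic and $|dy_1|=e^{-a_1}$. Put $D_j=\Delta_0+\partial_j^2$. The part of $S$ which is linear in $a=(a_1,a_2,a_3)$ is
\[
S_1(a)=-2\sum_{i\ne j}\partial_j^2a_i=-2(D_3a_2+D_2a_3).
\]
Choose an odd $\Phi\in C_c^\infty(B_1)$ equal to $y_2^3$ near $0$, and set
\[
A=(D_2\Phi-D_3\Phi,\ D_2\Phi,\ -D_3\Phi),\qquad A^k(y)=\sum_{j=0}^{k-1}2^{-j}A(2^jy).
\]
Then $S_1(A^k)=0$ and $\partial_2A^k_1(0)=6k$. The second derivatives of $A$ are odd. So their integrals over a line at distance $b$ from $0$ are $O(b)$, and they vanish for $b\ge1$. Summing a geometric series, we get
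\begin{equation}\label{xray}
\Big|\int_L\partial^2A^k\Big|\le C\quad\text{for every line }L,
\end{equation}
with $C$ independent of $k$. Constants which depend on $k$ will carry a subscript.

For $a=\rho A^k(y/\rho)$ with $\rho$ small, we have $S=Q(y/\rho)+O_k(\rho)$, where $Q\in C_c^\infty(B_1)$ collects the quadratic terms. Let $W$ be the decaying solution of the elliptic equation $2(D_2+D_3)W=Q$ on $\mathbb R^3$. Then $|\partial^jW|\le C_k(1+|y|)^{-1-j}$ for $j\le2$. With a fixed cutoff $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, our metric is given by
\[
a=\rho A^k(y/\rho)+\rho^2\chi(y)W(y/\rho)\,(2,1,1).
\]
It satisfies $|a|+|S|\le C_k\rho$, and $|\nabla dy_1|(0)\ge k$ for small $\rho$.

It remains to bound the injectivity radius. Put $\vartheta=(1+|y|/\rho)^{-2}$. The Christoffel symbols are $O_k(\vartheta)$. The curvature components have the form $\rho^{-1}(\partial^2A^k)(y/\rho)+O_k(\vartheta)$, with constant coefficients in the first term. Consider a unit speed geodesic of length $2$. As long as its coordinate velocity stays within $\frac12$ of the initial one, $\int\vartheta\,dt\le C\rho$. By continuity, the velocity and the components of a parallel frame change by only $O_k(\rho)$ along the whole geodesic. So the geodesic meets $B_\rho$ only within one time interval of length $C\rho$, during which it stays within $C_k\rho^2$ of a line.

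Extend a given segment of length at most $1$ slightly, so that its ends lie outside $B_\rho$. Let $P$ be the primitive, from the new initial time, of its curvature matrix $R$ in a parallel frame. Then $|P|\le C_k$ on the short interval above. By \eqref{xray}, $|P|\le C+C_k\rho$ elsewhere. Choose $\rho=\rho(k)$ so small that $\|P\|_{L^2}\le C$ and $|a|+|S|\le1/k$. For a field $X$ vanishing at the ends of a segment of length $l\le1$,
\[
\int\big(|X'|^2-\langle RX,X\rangle\big)=\int\big(|X'|^2+2\langle PX,X'\rangle\big)\ge(1-C\sqrt l)\int|X'|^2 .
\]
Hence $\conj\ge c$, independently of $k$. The metrics are uniformly close to the flat one, so the proof of Lemma \ref{inj} gives $\inj\ge c$. Normalizing $dy_1$ in $L^2$ completes the proof.
\end{proof}

\begin{thebibliography}{A-C-G-R}
\bibitem[A-C]{A-C} M. T. Anderson and J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. 35 (1992), 265--281.
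\bibitem[A-C-G-R]{A-C-G-R} E. Aubry, B. Colbois, P. Ghanaat and E. Ruh, \emph{Curvature, Harnack's inequality, and a spectral characterization of nilmanifolds}, Ann. Global Anal. Geom. 23 (2003), 227--246.
\bibitem[Av]{Av} V. G. Avakumovi\'c, \emph{\"Uber die Eigenfunktionen auf geschlossenen Riemannschen Mannigfaltigkeiten}, Math. Z. 65 (1956), 327--344.
\bibitem[B-B-C]{B-B-C} W. Ballmann, J. Br\"uning and G. Carron, \emph{Eigenvalues and holonomy}, Int. Math. Res. Not. (2003), 657--665.
\bibitem[B-M-T]{B-M-T} A. Bhattacharya, S. Maity and A. Tiwari, \emph{Eigenvalue estimates of the Hodge Laplacian under lower Ricci curvature bound}, arXiv:2602.11913.
\bibitem[Br]{Br} R. Brocks, \emph{Convexity and Ricci curvature}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 73--75.
\bibitem[C-G-T]{C-G-T} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
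\bibitem[D-W]{D-W} X. Dai and G. Wei, \emph{A comparison-estimate of Toponogov type for Ricci curvature}, Math. Ann. 303 (1995), 297--306.
\bibitem[D-W-Y]{D-W-Y} X. Dai, G. Wei and R. Ye, \emph{Smoothing Riemannian metrics with Ricci curvature bounds}, Manuscripta Math. 90 (1996), 49--61.
\bibitem[D-M]{D-M} F. Duzaar and G. Mingione, \emph{Gradient estimates via non-linear potentials}, Amer. J. Math. 133 (2011), 1093--1149.
\bibitem[F-S]{F-S} R. L. Frank and J. Sabin, \emph{Sharp Weyl laws with singular potentials}, arXiv:2007.04284.
\bibitem[H-H]{H-H} E. Hebey and M. Herzlich, \emph{Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds}, Rend. Mat. Appl. (7) 17 (1997), 569--605.
\bibitem[H-Z]{H-Z} S. Honda and R. Zhang, \emph{Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.
\bibitem[H]{H} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968), 193--218.
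\bibitem[L]{L} P. Li, \emph{On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 451--468.
\bibitem[L-Z-Z]{L-Z-Z} Z. Lu, Q. S. Zhang and M. Zhu, \emph{Gradient and eigenvalue estimates on the canonical bundle of K\"ahler manifolds}, arXiv:2008.13282.
\bibitem[P]{P} \AA. Pleijel, \emph{On a theorem by P. Malliavin}, Israel J. Math. 1 (1963), 166--168.
\bibitem[R]{R} S. Roos, \emph{Estimates for eigensections of Riemannian vector bundles}, arXiv:1511.08006.
\bibitem[S]{S} H. F. Smith, \emph{Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics}, Math. Res. Lett. 13 (2006), 967--974.
\bibitem[W-Z]{W-Z} J. Wang and L. Zhou, \emph{Gradient estimate for eigenforms of Hodge Laplacian}, arXiv:1109.4968.
\end{thebibliography}
\end{document}
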